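\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{C}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Av}{\mathsf{M}}
\newcommand{\Ev}{\mathsf{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\Large Linearization of first-order delay ordinary differential equations by nonlocal transformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
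{\bf Abstract}
\end{center}
\begin{quotation}
An analytic autonomous system of first-order delay differential equations, with one delay that may depend on the solution, is considered near an equilibrium. For almost every linear part the system is linearized by an invertible nonlocal transformation, defined on a full neighborhood in the space of continuous initial functions. The transformation is analytic at a stable equilibrium and has any prescribed finite smoothness at a saddle. This extends the theorems of Poincar\'e and Sternberg to delay equations. The nonresonance conditions are sharp, and one of them has no counterpart for ordinary differential equations. The applications are the general solution near the equilibrium, the determination of all autonomous analytic symmetries of stable scalar equations with constant delay, and a global analytic linearization of Wright's equation.
\end{quotation}

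\section{\large\bf Introduction}

Two classical methods reduce a nonlinear ordinary differential equation to one that can be solved. Lie's method uses symmetries, and one nontrivial symmetry is enough to integrate a scalar first-order equation. Poincar\'e's method changes the variables near an equilibrium so that the equation becomes linear. In the absence of resonances the change is analytic at a stable equilibrium of an analytic equation (see~\cite{Arnold}). By Sternberg's theorem~\cite{Sternberg} it is smooth at any hyperbolic equilibrium.

Dorodnitsyn, Kozlov, Meleshko and Winternitz~\cite{DKMW1,DKMW2,DKMW3} developed Lie's method for delay ordinary differential equations (DODEs), with the aim of solving them exactly; see also the review~\cite{DKM}. They call a DODE together with an equation for the delay a delay ordinary differential system (DODS). In their classification a scalar first-order DODS either is linearizable by a point transformation or has at most three independent point symmetries. In the second case symmetry reduction gives solutions with finitely many parameters, whereas the general solution contains an arbitrary function.

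Poincar\'e's method meets a different obstacle. The solution operators of a delay equation are eventually compact, so they cannot be inverted, and the real parts of the characteristic roots tend to $-\infty$. The linearization results known to us are therefore partial. They give conjugacies on attractors or on invariant manifolds~\cite{NSternberg,Farkas,BV,CE}, or they construct finite-dimensional invariant manifolds~\cite{GM,BH}. Linearization on a full neighborhood is known for some partial differential equations~\cite{Nikolenko,MS}. In a general Banach space, however, even an invertible contraction need not be $C^1$-linearizable~\cite{RS}. Kogelbauer and de la Llave~\cite{KL} propose extending their theory of invariant manifolds and linearization maps to functional differential equations. They set the goal of separating finite-dimensional resonances from obstructions of infinite-dimensional origin.

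In this article we prove the theorems of Poincar\'e and Sternberg for analytic first-order DODSs on a full neighborhood of the equilibrium. Systems and solution dependent delays are included. Thus, once nonlocal transformations are admitted, linearizability becomes the generic case. We also find the exact obstructions. They are the usual resonances, together with resonances involving the ends at infinity of the chains of characteristic roots.

Several ingredients have earlier sources. Expansions of solutions of nonlinear delay equations in exponentials go back to Wright~\cite{Wright}. Writing nonlinear solutions as functions of linear ones is the parameterization method~\cite{CFL}. Changes of the independent variable that make a state dependent delay constant were used by Brunner and Maset~\cite{BM}. The use of nonintegral powers to remove small divisors is due to \'Ecalle~\cite{Ecalle}; we implement it by averaging over circles, as in a standard proof of the Malgrange--Ehrenpreis theorem. The new steps are the uniform control of the divisors over the whole spectrum and the summation of the series for merely continuous initial functions.

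Section~\ref{sec2} states the problem and the nonresonance conditions. In Section~\ref{sec3} we construct the linearizing series. In Section~\ref{sec4} we sum it and obtain the main result, Theorem~\ref{main}. Section~\ref{sec5} treats global linearization and symmetries, and Section~\ref{sec6} the general solution. Section~\ref{sec7} contains the conclusions.

\section{\large\bf Formulation of the problem}\label{sec2}

We consider the DODS
\begin{equation}\label{dods}
\dot y=f(y,y_-),\qquad x-x_-=g(y,y_-),\qquad y\in\R^n,\quad y_-=y(x_-).
\end{equation}
The functions $f$ and $g$ are real analytic near the origin, $f(0,0)=0$, and $x$ is scaled so that $g(0,0)=1$. We write
$$
f=Ay+By_-+F(y,y_-),\qquad g=1+g_1(y,y_-)+G(y,y_-),
$$
where $g_1$ is linear and $F$, $G$ vanish to second order.

We describe solutions as curves $(x(t),y(t))$, with the parameter chosen so that $x_-=x(t-1)$. With $x=t+w(t)+\mbox{const}$ the DODS becomes
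\begin{equation}\label{par}
\begin{aligned}
y'(t+1)&=\bigl(1+w'(t+1)\bigr)\,f\bigl(y(t+1),y(t)\bigr),\\
w(t+1)-w(t)&=g\bigl(y(t+1),y(t)\bigr)-1 .
\end{aligned}
\end{equation}
A solution of~(\ref{par}) on $[a,b]$ is a continuous pair $Y=(y,w)$ which is $C^1$ on $[a+1,b]$ and satisfies the equations for $a\le t\le b-1$. We return to solutions of the form $y=y(x)$ in Section~\ref{sec6}. For the constant delay $g\equiv1$ we always take $w=0$ and $x=t$.

The linear part of the DODS is
\begin{equation}\label{lin}
z'(t+1)=Az(t+1)+Bz(t),\qquad t\ge0 .
\end{equation}
Let $\X=C([0,1],\R^n)$ with the supremum norm. For $\varphi\in\X$ let $z^\varphi$ be the solution of~(\ref{lin}) equal to $\varphi$ on $[0,1]$, and put $L_t\varphi=z^\varphi(t+\cdot)\in\X$. By the method of steps $z^\varphi$ is of class $C^j$ on $[j,\infty)$, and its $C^j$ norm on a compact subinterval is $O(\|\varphi\|)$.

\begin{definition}\label{deflin}
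The DODS~(\ref{dods}) is $C^k$-linearizable if there are a neighborhood $U$ of $0$ in $\X$ and $C^k$ maps
$$
\Phi:U\to\X,\qquad \Psi:U\to C[0,1],\qquad \Phi(0)=0,\quad \Psi(0)=0,\quad \Phi'(0)=I,
$$
with the following property. Whenever $L_t\varphi\in U$ for $0\le t\le T$, there is a solution of~(\ref{par}) on $[0,T+1]$ such that
\begin{equation}\label{conj}
y(t+\cdot)=\Phi(L_t\varphi),\qquad w(t+\cdot)=\Psi(L_t\varphi),\qquad 0\le t\le T .
\end{equation}
If $g\equiv1$ we require $\Psi=0$.
\end{definition}

By the inverse function theorem $\Phi$ is a diffeomorphism between neighborhoods of $0$ in $\X$. If $g\equiv1$ and $S_t$ denotes the semiflow of the DODE, then~(\ref{conj}) is the usual conjugacy
$$
S_t\circ\Phi=\Phi\circ L_t .
$$

Let $\Sigma$ be the set of characteristic roots, that is, the zeros of $\det d(\lambda)$, where
$$
d(\lambda)=e^{\lambda}(\lambda-A)-B .
$$
Let $b_1,\dots,b_n$ be the eigenvalues of $B$. We use one condition of general position and two nonresonance conditions. In the latter, $\lambda_1,\dots,\lambda_m$ run through $\Sigma$, repetitions being allowed.
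\begin{itemize}
\item[(G)] The $b_i$ are nonzero and distinct, and all roots are simple.
\item[(N1)] $\lambda_1+\dots+\lambda_m\notin\Sigma$ for $m\ge2$.
\item[(N2)] $\exp(\lambda_1+\dots+\lambda_m)\ne b_j/b_i$ for $m\ge1$ and all $i,j$, including $i=j$.
\end{itemize}
Condition (N1) is the classical one, and (N2) is specific to delay equations. Applied to $\lambda+\bar\lambda$, it excludes roots on the imaginary axis. For $n=1$ condition (G) reads $B\ne0$, $Be^{1-A}\ne-1$, and (N2) holds automatically if all roots have negative real part.

Some condition on $B$ is needed even for a continuous linearization. For the equation $\dot y=-y+y_-^3$ the map $S_1$ is injective, while $L_1$ is not.

\begin{proposition}\label{generic}
Conditions {\rm (G), (N1), (N2)} hold for Lebesgue almost all pairs $(A,B)$.
\end{proposition}

\begin{proof}
Almost every $B$ has distinct nonzero eigenvalues. Fix such a $B$ and any $A$. The discriminant of the characteristic polynomial of $A+\zeta B$ is a nonzero polynomial in $\zeta$. Hence, outside a countable set of $\lambda$, the eigenvalues $a_i(\lambda)$ of $A+e^{-\lambda}B$ are simple and locally holomorphic.

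The roots for the pair $(A+sI,B)$, $s\in\R$, are the zeros of $\prod_i(\lambda-s-a_i(\lambda))$. The exceptional $\lambda$ are roots for only countably many $s$. Any other $\lambda$ is a multiple root only if $s$ is a critical value of some $\lambda-a_i(\lambda)$, and there are countably many such values. By Fubini's theorem (G) holds almost everywhere.

The flow $(A,B)\mapsto(A+sI,e^sB)$ shifts all roots by $s$ and preserves the ratios $b_j/b_i$. Along an orbit, each of the countably many relations forbidden by (N1) and (N2) holds for at most one real $s$. We apply Fubini's theorem again.
\end{proof}

\section{\large\bf Construction of the linearizing series}\label{sec3}

We assume (G), (N1), (N2) and fix an integer $k\ge1$. The letter $C$ denotes various constants independent of all summation indices.

\subsection{The linear system}

Every right half-plane contains only finitely many roots. Let $\kappa_1,\dots,\kappa_r$, $r\ge0$, be the roots with positive real part, and let $\Sigma^-$ be the set of the others. A number $\lambda$ is a root exactly when $b=\lambda e^\lambda$ is an eigenvalue of $B+qA$, where $q=e^\lambda$.

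Choose $0<\varepsilon_*<1$ so that for $|q|\le\varepsilon_*$ the matrix $B+qA$ has distinct nonzero holomorphic eigenvalues $b_i(q)$, $b_i(0)=b_i$, and a holomorphic basis of eigenvectors $e_i(q)$. Take $n$ copies of the disc $|q|\le\varepsilon_*$. We identify a root with $|e^\lambda|\le\varepsilon_*$ and $\lambda e^\lambda=b_i(e^\lambda)$ with the point $q=e^\lambda$ of the $i$-th disc.

Let $\Omega$ be the disjoint union of these discs and the finitely many remaining points of $\Sigma^-$. On the compact set $\Omega$ we have functions $q$, $b$ and $e\neq0$ with
\begin{equation}\label{eig}
(B+qA)e=be,\qquad \theta:=\max_\Omega|q|<1 .
\end{equation}
The roots accumulate only at the centers of the discs. For $\lambda\in\Sigma^-$ we write $e_\lambda$ for the value of $e$, and we choose null vectors $e_{\kappa_j}$ of $d(\kappa_j)$. All choices are made compatible with complex conjugation.

For $\lambda\in\Sigma^-$ we have $|\lambda e^\lambda|\le C$. Since $\det d$ is entire of exponential type, $\sum|\lambda|^{-2}<\infty$. Thus
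\begin{equation}\label{sum}
|\lambda|\le C|e^{-\lambda}|\quad(\lambda\in\Sigma^-),\qquad \sum_{\lambda\in\Sigma}|e^{\lambda}|^2<\infty .
\end{equation}

The next lemma is a form of the classical series expansion.

\begin{lemma}\label{expansion}
Each disc contains infinitely many roots. There are linear functionals $c_\lambda$ on $\X$ such that
$$
|c_\lambda(\varphi)|\le C|e^{-\lambda}|\,\|\varphi\|,\qquad c_\lambda(L_s\varphi)=e^{\lambda s}c_\lambda(\varphi),
$$
\begin{equation}\label{zseries}
z^\varphi(t)=\sum_{\lambda\in\Sigma}c_\lambda(\varphi)e^{\lambda t}e_\lambda,\qquad t\ge3 .
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda\to\infty$ and $\lambda e^\lambda\to b_i$, then $d(\lambda+h)\to e^hb_i-B$ locally uniformly in $h$. The determinant of the limit has a simple zero at $h=0$ and no other zero in some disc $|h|\le h_0$. Hurwitz's theorem, applied near the infinitely many solutions of $\lambda e^\lambda=b_i$, gives the first assertion. This uses only (G). The same theorem applied near the roots, together with Cauchy's formula on $|h|=h_0$, shows that the residues of $d^{-1}$ are bounded.

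The Laplace transform of $z^\varphi$ is
$$
\hat\varphi(\lambda)+d(\lambda)^{-1}\bigl(\varphi(1)+B\hat\varphi(\lambda)\bigr),\qquad
\hat\varphi(\lambda)=\int_0^1e^{-\lambda s}\varphi(s)\,ds .
$$
Its poles are simple. Its residue at $\lambda$ lies in $\ker d(\lambda)$, and we call it $c_\lambda(\varphi)e_\lambda$. The bound for $c_\lambda$ follows. By~(\ref{sum}) the series~(\ref{zseries}) converges locally uniformly for $t\ge3$, and its sum solves the linear equation there.

The finite sums over $\re\lambda>-\gamma$ form an asymptotic expansion of $z^\varphi$ as $t\to\infty$~\cite[Chapter~7]{HVL}. Hence the difference of the two sides of~(\ref{zseries}) decays faster than every exponential. By Henry's theorem~\cite{Henry}, a solution of a linear autonomous retarded equation with this property vanishes for large $t$. Since $B$ is invertible, the difference vanishes for all $t\ge3$. The formula for $c_\lambda(L_s\varphi)$ follows from the uniqueness of the asymptotic expansion.
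\end{proof}

\subsection{The divisors}

Substituting a term $e^{\nu t}$ into~(\ref{par}) produces the divisors $d(\nu)$ and $e^\nu-1$. They depend only on $Q=e^\nu$ and $P=\nu e^\nu$. For any $(Q,P)\in\CC^2$ put
$$
D=P-QA-B,\qquad W=1+|Q|,\qquad V=1+|Q|+|P| .
$$
We call the pair $(Q,P)$ {\it $c$-regular} if
$$
|Dv|\ge cV|v|\quad\mbox{for all } v\in\CC^n,\qquad |Q-1|\ge cW .
$$
The shift $\nu\mapsto\nu+h$ corresponds to $(Q,P)\mapsto(Q,P)_h=(e^hQ,\,e^h(P+hQ))$.

\begin{lemma}\label{circle}
For $0<\rho\le1$ there are $c>0$ and a Borel function $\rho_*:\CC^2\to(0,\rho]$, invariant under complex conjugation, such that $(Q',P')_h$ is $c$-regular whenever
$$
|h|=\rho_*(Q,P),\qquad |Q'-Q|+|P'-P|\le c .
$$
\end{lemma}

\begin{proof}
Let $(Q_1,P_1,s_1)$ and $(Q_2,s_2)$ be unit vectors for the $\ell^1$ norm. Consider
$$
e^h(P_1+hQ_1-Q_1A)-s_1B\qquad\mbox{and}\qquad e^hQ_2-s_2 .
$$
The determinant of the matrix does not vanish identically in $h$. For $s_1\ne0$ this is seen by letting $h\to-\infty$. For $s_1=0$ it equals $e^{nh}$ times a nonzero polynomial. The scalar function is not identically zero either. Hence both are invertible on some circle centered at $h=0$ of radius at most $\rho$, and this persists for nearby parameters.

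By compactness there is a finite list of radii such that, for all parameters, both inverses are bounded by a fixed constant on one of these circles. Apply this to $(Q,P,1)/V$ and $(Q,1)/W$, and let $\rho_*(Q,P)$ be the smallest suitable radius in the list. A shift with $|h|\le1$ changes $V$ and $W$ by bounded factors, so the claim holds for $(Q',P')=(Q,P)$. Since $V,W\ge1$, it survives perturbations of a small fixed size.
\end{proof}

Put $\kappa_-=\min\re\kappa_j$ and $\kappa_+=\max|\kappa_j|$, with $\kappa_\pm=1$ if $r=0$. Fix an integer
\begin{equation}\label{p0}
p_0\ge4k\kappa_+/\kappa_- .
\end{equation}
The terms of our series carry an index $(p,m)$ of degree $|p|+m\ge1$. The multi-index $p\in\mathbb{Z}_{\ge0}^r$ counts the unstable factors and $m\ge0$ the stable ones. For $\omega=(\omega_1,\dots,\omega_m)\in\Omega^m$ and a complex number $\delta$ put $\mu=p\cdot\kappa+\delta$ and
\begin{equation}\label{QP}
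Q=e^\mu\prod_{l}q(\omega_l),\qquad
P=\mu Q+e^\mu\sum_{l}b(\omega_l)\prod_{j\ne l}q(\omega_j).
\end{equation}
If all $\omega_l=\lambda_l$ are roots, then $Q=e^\nu$ and $P=\nu e^\nu$ with $\nu=\mu+\lambda_1+\dots+\lambda_m$. In all cases, replacing $\delta$ by $\delta+h$ replaces $(Q,P)$ by $(Q,P)_h$.

For $|\delta|\le\kappa_-|p|/2$ we have
$$
|Q|+|P|\le C(1+|p|+m)\,e^{2\kappa_+|p|}\theta^m .
$$
The pair $(0,0)$ is regular, because $B$ is invertible. We can therefore fix an integer $M\ge1$ such that these pairs are uniformly regular whenever $m>M\max(|p|,1)$. Put $\rho=\min(1,\kappa_-/(2M+2))$, take $\rho_*$ from Lemma~\ref{circle}, and define
\begin{equation}\label{R}
R(p,m)=\begin{cases}0,&|p|<p_0,\\ \rho\min\bigl(|p|+m-1,\ (M+1)|p|\bigr),&|p|\ge p_0.\end{cases}
\end{equation}
Then $R(p,m)\le\kappa_-|p|/2$. We call an index {\it critical} if $|p|\ge p_0$ and $m\le M|p|$.

For a small $\varepsilon>0$ put $\varepsilon_p=\varepsilon^{1+|p|}$. Let $\Omega_p\subset\Omega$ be the union of $\Sigma^-$ and the $n$ open discs $|q|<\varepsilon_p$. For $\omega\in\Omega_p^m$ let $\omega^*$ be obtained by replacing every $\omega_l$ that lies in one of these open discs by its center.

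\begin{lemma}\label{divisors}
There are $\varepsilon,c>0$ such that the following holds for $|p|+m\ge2$, $\omega\in\Omega_p^m$ and $|\delta|\le R(p,m)$.
\begin{enumerate}
\item If $(p,m)$ is not critical, then $(Q,P)(\omega,\delta)$ is $c$-regular.
\item If $(p,m)$ is critical, then $(Q,P)(\omega,\delta+h)$ is $c$-regular for $|h|=\rho_*\bigl((Q,P)(\omega^*,\delta)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the choice of $M$ only finitely many indices remain, and for them $|p|<p_0$ and $\delta=0$. First let each $\omega_l$ be a root or a center.
\begin{itemize}
\item If there is no center, then $D=d(\nu)$ and $Q=e^\nu$, where $\nu$ is a sum of at least two roots. So $D$ is invertible by (N1), and $Q\ne1$ by (N2).
\item If there is one center, that of the $i$-th disc, then $Q=0$ and $D=b_ie^{\nu}-B$, where $\nu$ is a nonempty sum of roots. This matrix is invertible by (N2).
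\item If there are at least two centers, then $Q=0$ and $D=-B$.
\end{itemize}
These $\omega$ form a compact set. By continuity the pairs are uniformly regular on a neighborhood of it, which contains $\Omega_p^m$ for small $\varepsilon$.

2. Passing from $\omega$ to $\omega^*$ changes each $q(\omega_l)$ and $b(\omega_l)$ by at most $C\varepsilon_p$. Since $m\le M|p|$, it changes $(Q,P)$ by at most $C^{|p|}\varepsilon^{1+|p|}$. For small $\varepsilon$ Lemma~\ref{circle} applies to all critical indices.
\end{proof}

\subsection{The coefficients}

A {\it symbol} $K$ is a family of complex measures $K_{p,m}(\omega)$ on the discs $|\delta|\le R(p,m)$, where $|p|+m\ge1$ and $\omega\in\Omega_p^m$. We require $K_{p,m}$ to be holomorphic, for the total variation norm, in each $\omega_l$ separately on each open disc of $\Omega_p$. For $|p|<p_0$ the measures are just numbers. Symbols are multiplied by the rule
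$$
(KK')_{p,m}(\omega)=\sum_{p',m'}K_{p',m'}(\omega_1,\dots,\omega_{m'})*K'_{p-p',m-m'}(\omega_{m'+1},\dots,\omega_m),
$$
where $*$ denotes convolution. This makes sense because $\Omega_p$ decreases as $|p|$ grows.

Let $R'(p,m)$ be defined by~(\ref{R}) with $|p|+m-2$ in place of $|p|+m-1$. We call a symbol {\it quadratic} if it has no terms of degree one and its measures are supported in $|\delta|\le R'(p,m)$. Every product is quadratic.

For $\sigma>0$ and a weight $Z\in\{1,W,V,WV\}$, evaluated by~(\ref{QP}), put
$$
\|K\|_Z=\sum_{p,m}\sigma^{|p|+m}\sup_{\omega}\int Z\,d|K_{p,m}(\omega)| .
$$
In a product the pairs~(\ref{QP}) combine as $Q=Q'Q''$, $P=P'Q''+Q'P''$. Hence the four weights are submultiplicative, and each norm defines a Banach algebra. The quadratic symbols form a closed subspace. Convergent power series without constant term can be evaluated on small elements of these algebras, with a fixed order of the factors in each monomial. We write $QK$, $PK$, $DK$ for the symbols obtained by multiplying the measures by the corresponding functions.

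We define an averaging operator $\Av$ on quadratic symbols. It leaves the noncritical terms unchanged. In a critical term it spreads the mass at each point $\delta$ uniformly over the circle with center $\delta$ and radius $\rho_*((Q,P)(\omega^*,\delta))$.

The result is again a symbol. Indeed, $R'+\rho=R$ for critical indices. Moreover $\omega^*$ does not change when $\omega_l$ moves within an open disc of $\Omega_p$, so holomorphy is preserved. The operator $\Av$ is bounded in all four norms, uniformly in $\sigma$.

The equations corresponding to~(\ref{par}), for a vector symbol $\by$ and a scalar symbol $\bw$, are
\begin{equation}\label{symb}
\begin{aligned}
D\by&=\Av\bigl[F(Q\by,\by)+(P\bw)f(Q\by,\by)\bigr],\\
(Q-1)\bw-g_1(Q\by,\by)&=\Av\bigl[G(Q\by,\by)\bigr].
\end{aligned}
\end{equation}
Let $\by_1$ be the symbol of degree one which equals $e_{\kappa_j}$ when $p$ is the $j$-th unit vector and $m=0$, and $e(\omega_1)$ when $p=0$ and $m=1$. Put $\bw_1=g_1(Q\by_1,\by_1)/(Q-1)$. By~(\ref{eig}) the left-hand sides of~(\ref{symb}) vanish on $(\by_1,\bw_1)$.

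\begin{proposition}\label{fixed}
For small $\sigma$ the system~(\ref{symb}) has a solution with $\|\by\|_{WV}+\|\bw\|_{WV}=O(\sigma)$ whose part of degree one is $(\by_1,\bw_1)$. If $g\equiv1$, then $\bw=0$.
\end{proposition}

\begin{proof}
For a quadratic vector symbol $\mathbf a$ and a quadratic scalar symbol $\mathbf b$, define $J(\mathbf a,\mathbf b)=(\by,\bw)$ by
$$
\by=D^{-1}\Av\mathbf a,\qquad \bw=(Q-1)^{-1}\bigl(g_1(Q\by,\by)+\Av\mathbf b\bigr).
$$
By Lemma~\ref{divisors} the measures of $\Av\mathbf a$ and $\Av\mathbf b$ are carried by a closed set of $\delta$ on which $(Q,P)$ is $c$-regular. This set depends on $\omega$ only through $\omega^*$. Hence $\by$ and $\bw$ are symbols. On this set $|D^{-1}|\le1/(cV)$ and $|Q-1|^{-1}\le1/(cW)$, so that
$$
\|J(\mathbf a,\mathbf b)\|_{WV}\le C\bigl(\|\mathbf a\|_W+\|\mathbf b\|_V\bigr).
$$

On the other hand $W\le V$, and for arbitrary symbols
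$$
\|\by\|_V\le\|\by\|_{WV},\qquad \|Q\by\|_V\le\|\by\|_{WV},\qquad \|P\bw\|_W\le\|\bw\|_{WV}.
$$
Let now $\mathbf a$ and $\mathbf b$ be the two brackets in~(\ref{symb}), measured in the norms $W$ and $V$ respectively. On a small ball of radius $\eta$ for the norm $WV$ they are quadratic symbols of size $O(\eta^2)$, with Lipschitz constant $O(\eta)$. None of these constants depends on $\sigma$, while $(\by_1,\bw_1)$ has norm $O(\sigma)$. So for small $\sigma$ the map
$$
(\by,\bw)\mapsto(\by_1,\bw_1)+J(\mathbf a,\mathbf b)
$$
is a contraction of a ball of radius $O(\sigma)$. Its fixed point solves~(\ref{symb}). If $g\equiv1$, the second component of the map is zero.
\end{proof}

Complex conjugation acts on symbols. It permutes the $\kappa_j$ and conjugates $\omega$, $\delta$ and the values of the measures. It commutes with all the operations above, so it preserves the fixed point. From now on $\varepsilon$ and a small $\sigma$ are fixed.

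\section{\large\bf The linearization theorem}\label{sec4}

\subsection{Summation of the series}

For $u\in\CC^r\setminus\{0\}$ define the smooth real function $\tau(u)$ by
$$
\sum_j|u_j|^2e^{-2\tau\re\kappa_j}=1 .
$$
Writing $e^{\kappa s}u=(e^{\kappa_js}u_j)_j$, we have $\tau(e^{\kappa s}u)=\tau(u)+s$, and $\tau(u)\to-\infty$ as $u\to0$. Put
$$
\chi_{p,\delta}(u)=u^pe^{\delta\tau(u)},
$$
with $\chi_{p,\delta}(0)=0$ for $p\ne0$ and $\chi_{0,0}=1$. For $|\delta|\le R(p,m)$ we have $\re\mu\ge\kappa_-|p|/2$. Since $|u_j|\le e^{\tau\re\kappa_j}$, we obtain
\begin{equation}\label{chi}
\chi_{p,\delta}(e^{\kappa s}u)=e^{\mu s}\chi_{p,\delta}(u),\qquad
|\chi_{p,\delta}(u)|\le e^{\kappa_-|p|\tau(u)/2}\quad\mbox{if }\tau(u)\le0 .
\end{equation}

Let $u(\varphi)=(c_{\kappa_j}(\varphi))_j$. The {\it sum} of a symbol $K$ with $\|K\|_1<\infty$ is
\begin{multline}\label{E}
(\Ev K)(\varphi;t)=\sum_{p,m}\ \sum_{\lambda_1,\dots,\lambda_m\in\Sigma^-}\ \prod_{l=1}^m c_{\lambda_l}(\varphi)e^{\lambda_lt}\\
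\times\int\chi_{p,\delta}(u(\varphi))\,e^{\mu t}\,K_{p,m}(\lambda_1,\dots,\lambda_m)(d\delta).
\end{multline}
We use it for $6\le t\le8$. For small $\varphi$, Lemma~\ref{expansion} and~(\ref{chi}) give
$$
\sum_{\lambda\in\Sigma^-}|c_\lambda(\varphi) e^{\lambda t}|\le\sigma,\qquad |\chi_{p,\delta}(u(\varphi))e^{\mu t}|\le\sigma^{|p|}.
$$
So the series converges absolutely and $|\Ev K|\le\|K\|_1$.

The map $\Ev$ is multiplicative. It satisfies $\Ev\Av=\Ev$ by the mean value property, because the integrand is entire in $\delta$. Whenever both sides are defined we also have
\begin{equation}\label{rules}
\begin{gathered}
\Ev(QK)(\varphi;t)=(\Ev K)(\varphi;t+1),\qquad \Ev(PK)(\varphi;t)=\partial_t(\Ev K)(\varphi;t+1),\\
(\Ev K)(L_s\varphi;t)=(\Ev K)(\varphi;t+s).
\end{gathered}
\end{equation}

To return from $t=6$ to $t=0$ we need six derivatives in $t$. Termwise differentiation gives only three. The others come from the holomorphy of symbols.

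\begin{lemma}\label{slot}
Let $a$ be a function on $\Omega_p$ with values in a complex Banach space, bounded by $1$ and holomorphic on the open discs. Then
$$
\sum_{\lambda\in\Sigma^-}a(\lambda)c_\lambda(\varphi)e^{\lambda t}
$$
is of class $C^6$ on $[6,8]$, with norm at most $C\varepsilon_p^{-3}\|\varphi\|$.
\end{lemma}

\begin{proof}
For $|q|<\varepsilon_p$ let $\alpha(q)$ be the linear map on $\CC^n$ that sends $e_i(q)$ to the value of $a$ at the point $q$ of the $i$-th disc. It is holomorphic and bounded by $C$. Its Taylor coefficients satisfy $|\alpha_j|\le C\varepsilon_p^{-j}$. For $\lambda\in\Sigma^-$ write
$$
a(\lambda)=(\alpha_0+\alpha_1e^\lambda+\alpha_2e^{2\lambda})e_\lambda+\tilde a(\lambda).
$$
Then $|\tilde a(\lambda)|\le C\varepsilon_p^{-3}|e^{\lambda}|^3$. For $|e^\lambda|<\varepsilon_p$ this follows from Schwarz's lemma. For the other roots it follows by bounding each term separately.

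Let $z^-$ be $z^\varphi$ minus its $r$ unstable exponentials. By~(\ref{zseries}) our sum equals
$$
\sum_{j=0}^2\alpha_jz^-(t+j)+\sum_{\lambda\in\Sigma^-}\tilde a(\lambda)c_\lambda(\varphi)e^{\lambda t}.
$$
The first part has the required bound because $z^\varphi$ is $C^6$ on $[6,\infty)$. After at most six differentiations, a term of the second part is bounded for $t\ge6$ by
$$
C\varepsilon_p^{-3}|e^\lambda|^{3-1-6+6}\|\varphi\|=C\varepsilon_p^{-3}|e^\lambda|^{2}\|\varphi\| .
$$
This is summable by~(\ref{sum}).
\end{proof}

\begin{lemma}\label{smooth}
If $\|K\|_1<\infty$, then $\varphi\mapsto(\Ev K)(\varphi;\cdot)$ is a $C^k$ map from a neighborhood of $0$ in $\X$ to $C^6[6,8]$. It is analytic if $r=0$. Its derivative at $0$ is given by the terms of degree one.
\end{lemma}

\begin{proof}
{\it The stable factors.} Fix $(p,m)$ and $\varphi_1,\dots,\varphi_m\in\X$. On $[6,8]^m$ consider the measure-valued function
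$$
\Theta(t_1,\dots,t_m)=\sum_{\lambda_1,\dots,\lambda_m\in\Sigma^-}K_{p,m}(\lambda_1,\dots,\lambda_m)\prod_lc_{\lambda_l}(\varphi_l)e^{\lambda_lt_l}.
$$
In a partial derivative of total order at most six, at most one variable is differentiated more than three times. We sum over the corresponding root first and use Lemma~\ref{slot}. In the other variables we may differentiate termwise, since
$$
\sum_{\lambda\in\Sigma^-}|c_\lambda(\varphi)|\,(1+|\lambda|)^3|e^{6\lambda}|\le C\|\varphi\| .
$$
Hence all these derivatives exist, are continuous, and are bounded by
$$
C^m\varepsilon_p^{-3}\sigma^{-|p|-m}\|K\|_1\prod_l\|\varphi_l\| .
$$
The factor $\varepsilon_p^{-3}=\varepsilon^{-3-3|p|}$ occurs only once. Restriction to the diagonal costs a factor polynomial in $m$. Thus $\Theta(t,\dots,t)$ defines an $m$-linear map from $\X^m$ to the measure-valued $C^6$ functions on $[6,8]$, of norm at most $C^{|p|+m}\|K\|_1$. Multiplication by $e^{\mu t}$ preserves a bound of this form.

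{\it The unstable factor.} For $|p|<p_0$ it is the polynomial $u^p$. Let $|p|\ge p_0$. On the unit sphere $\tau=0$, the real derivatives of $\chi_{p,\delta}$ of order at most $k$ are bounded by $C|p|^k$. At a point with $\tau(u)=s<0$, the identity in~(\ref{chi}) and the choice~(\ref{p0}) bound them by
$$
C|p|^ke^{(\re\mu-k\kappa_+)s}\le C|p|^ke^{\kappa_-|p|s/4}.
$$
So they tend to zero as $u\to0$, uniformly in $\delta$. Therefore $\chi_{p,\delta}(u)$ is a $C^k$ function of $u$, also at $u=0$, with values in the continuous functions of $\delta$. Its derivatives at $u=0$ vanish.

{\it Summation.} On the ball $\|\varphi\|<\eta<1$, the $C^k$ norm of the term $(p,m)$ of~(\ref{E}) is now at most
$$
C^{|p|+m}\,\eta^{\max(m-k,0)}\,\vartheta(\eta)^{|p|}\,\|K\|_1,\qquad \vartheta(\eta)\to0\quad\mbox{as }\eta\to0 .
$$
For the finitely many $p$ with $|p|<p_0$ the factor $\vartheta(\eta)^{|p|}$ is omitted. For small $\eta$ the series converges in $C^k$. Every term of degree at least two has zero derivative at $0$. If $r=0$, the terms are homogeneous polynomials and the sum is analytic.
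\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let the pair $(A,B)$ satisfy {\rm (G)}.
\begin{enumerate}
\item If {\rm (N1)} and {\rm (N2)} hold, then every analytic DODS~(\ref{dods}) with this linear part is $C^k$-linearizable for every finite $k$. If in addition all roots have negative real part, then $\Phi$ and $\Psi$ can be chosen analytic.
\item If {\rm (N1)} or {\rm (N2)} fails, then there are a finite $k$ and a DODS with this linear part, with polynomial $f$ and $g\equiv1$, which is not $C^k$-linearizable.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take $(\by,\bw)$ from Proposition~\ref{fixed} and put $Y^\varphi=(\Ev\by,\Ev\bw)(\varphi;\cdot)$. This pair is real, since the symbols are invariant under conjugation. Apply $\Ev$ to~(\ref{symb}) for $6\le t\le7$. Multiplicativity, the identity $\Ev\Av=\Ev$ and~(\ref{rules}) show that $Y^\varphi$ solves~(\ref{par}) on $[6,8]$. By Lemma~\ref{smooth} it is a $C^k$ function of $\varphi$ with values in $C^6[6,8]$. It vanishes at $\varphi=0$, and by~(\ref{zseries}) the derivative of its $y$-component there is $\varphi\mapsto z^\varphi$.

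We now run the method of steps backward. Since $B$ is invertible, near the origin the equation $f(y,y_-)=v$ is equivalent to $y_-=\Gamma(y,v)$ with $\Gamma$ analytic. For small solutions~(\ref{par}) is therefore equivalent to
\begin{equation}\label{back}
\begin{aligned}
y(t)&=\Gamma\Bigl(y(t+1),\ \frac{y'(t+1)}{1+w'(t+1)}\Bigr),\\
w(t)&=w(t+1)+1-g\bigl(y(t+1),y(t)\bigr).
\end{aligned}
\end{equation}
For $j\ge1$ these formulas define an analytic map from a neighborhood of $0$ in $C^j[j,j+2]$ to $C^{j-1}[j-1,j+1]$. The image of a solution agrees with it on $[j,j+1]$, and so extends it as a solution.

After six steps $Y^\varphi$ is a solution on $[0,8]$, for $\varphi$ in a neighborhood $U$ of $0$. Let $(\Phi(\varphi),\Psi(\varphi))$ be its restriction to $[0,1]$. These maps are $C^k$, and analytic if $r=0$. The first formula in~(\ref{back}) has the linear part $B^{-1}(y'(t+1)-Ay(t+1))$, which is the backward step for~(\ref{lin}). Hence $\Phi'(0)=I$. If $g\equiv1$, then $\Psi=0$.

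Let $\varphi$ and $L_s\varphi$ lie in $U$, where $0\le s\le1$. By~(\ref{rules}), $Y^{L_s\varphi}(t)=Y^\varphi(t+s)$ on $[6,7]$. By~(\ref{back}) this identity extends to $[0,7]$. So along an orbit of $L_t$ in $U$ these solutions fit together, and~(\ref{conj}) holds.

2. Let $m\ge2$ and $a,v\in\R^n$. Consider $f=Ay+By_-+(a\cdot y_-)^mv$ with $g\equiv1$, and suppose that $\Phi$ is a $C^m$ linearization. For small $\varphi$ the function $y(t)=\Phi(L_t\varphi)(0)$ is a solution on $[0,2]$. Differentiate the integrated equation $m$ times at $\varphi=0$, and evaluate the complexified derivative on the functions $\varphi_l(s)=e^{\lambda_ls}e_{\lambda_l}$. The $m$-th derivative of $y(t)$ is $e^{\nu t}K$, where
$$
\nu=\lambda_1+\dots+\lambda_m,\qquad K=\Phi^{(m)}(0)(\varphi_1,\dots,\varphi_m)(0).
$$
We obtain
\begin{equation}\label{obstruction}
d(\nu)K=m!\,\prod_{l=1}^m(a\cdot e_{\lambda_l})\;v .
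\end{equation}

If (N1) fails, take $\lambda_1,\dots,\lambda_m$ with $\nu\in\Sigma$. Choose $a$ so that the product is nonzero, and $v$ outside the range of $d(\nu)$. This is possible because a proper complex subspace of $\CC^n$ does not contain $\R^n$. It contradicts~(\ref{obstruction}).

If (N2) fails, take roots with $b_i\exp(\lambda_1+\dots+\lambda_{m-1})=b_j$, and let $\lambda_m\to\infty$ through the roots in the $i$-th disc. Then $d(\nu)\to b_j-B$ and $e_{\lambda_m}\to e_i(0)$. The functions $\varphi_m$ are bounded on $[0,1]$, so $K$ is bounded. Choose $a$ so that the product in~(\ref{obstruction}) has a nonzero limit, and $v$ outside the range of $b_j-B$. A limit along a subsequence gives a contradiction.
\end{proof}

\section{\large\bf Stable equilibria of DODEs with constant delay}\label{sec5}

In this section $g\equiv1$, all roots have negative real part, and (G), (N1), (N2) hold. Thus $\Phi$ is analytic.

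\subsection{Global linearization}

\begin{theorem}\label{global}
Let $f$ be analytic on $O\times O$, where $O\subset\R^n$ is an open set containing $0$. Suppose that for every $y\in O$ the map $f(y,\cdot)$ is injective and has invertible derivative. Then the germ of $\Phi^{-1}$ extends to an analytic diffeomorphism $H$ of the whole basin of attraction of $0$ onto an open subset of $\X$, and
$$
H\circ S_t=L_t\circ H,\qquad t\ge0 .
$$
\end{theorem}

\begin{proof}
Let $U_0$ be a small open ball for the equivalent norm $\sup_{t\ge0}\|L_t\varphi\|$. It is invariant under $L_t$, and $\Phi$ is a diffeomorphism on it. The basin is the increasing union of the open sets $S_N^{-1}\Phi(U_0)$, $N=1,2,\dots$.

Let $\varphi$ lie in the $N$-th set. The formula $z(t+\cdot)=\Phi^{-1}(S_t\varphi)$, $t\ge N$, defines a solution of the linear equation on $[N,\infty)$. By the method of steps the nonlinear solution is $C^N$ on $[N,\infty)$, and its restriction to $[N,N+2]$ is an analytic function of $\varphi$ with values in $C^N$. In particular $t\mapsto S_t\varphi$ is a $C^N$ curve in $\X$ for $t\ge N$. By the chain rule $z$ has the same two properties.

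Now $N$ backward steps extend $z$ to $[0,\infty)$. Let $H(\varphi)$ be its restriction to $[0,1]$. Then $H$ is analytic and
$$
L_N\circ H=\Phi^{-1}\circ S_N .
$$
Since $L_N$ is injective, $H$ is independent of $N$, extends $\Phi^{-1}$, and intertwines the semiflows. The assumption on $f$ makes $S_N$ injective, so $H$ is injective.

Finally we exchange the roles of the two equations. For $\psi$ near $H(\varphi)$, the curve $\Phi(L_t\psi)$, $t\ge N$, defines a nonlinear solution that depends analytically on $\psi$ in $C^N[N,N+2]$. The implicit function theorem, applied along the solution with initial function $\varphi$, continues it $N$ steps backward. This gives an analytic local right inverse of $H$. Hence the image of $H$ is open and $H^{-1}$ is analytic.
\end{proof}

\begin{corollary}\label{wright}
For all but countably many $a\in(0,\pi/2)$, Wright's equation
\begin{equation}\label{W}
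\dot y=-a\,(e^{y_-}-1),\qquad x_-=x-1,
\end{equation}
is transformed into $\dot z=-az_-$ by an analytic diffeomorphism of the whole space $\X$ onto an open subset of $\X$.
\end{corollary}

\begin{proof}
For $0<a<\pi/2$ all roots have negative real part. Every solution tends to zero, by the theorem of van den Berg and Jaquette~\cite{BJ} that settled Wright's conjecture. Condition (G) holds for $a\ne1/e$, and (N2) is automatic.

The roots are the values at $s=-a$ of the branches of the Lambert function. They are analytic in $a\ne1/e$ and continue to the upper half-plane of $s$, where each is asymptotic to $\ln|s|$ as $s\to\infty$~\cite{Corless}. If a relation $\lambda_0=\lambda_1+\dots+\lambda_m$ between branches holds for uncountably many $a$, then it holds identically, and so $m=1$. Hence (N1) fails for at most countably many $a$, and Theorem~\ref{global} applies.
\end{proof}

\subsection{Symmetries}

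We call a germ at $0$ of an analytic vector field $X$ on $\X$ an {\it autonomous symmetry} if
$$
X(S_t\varphi)=S_t'(\varphi)X(\varphi)
$$
for all $t\ge0$ and all small $\varphi$. No locality is assumed.

\begin{theorem}\label{symmetries}
Let $n=1$. The autonomous symmetries are exactly the images under $\Phi$ of the linear vector fields
$$
X_\beta(\varphi)=\int_{[0,1]}L_s\varphi\ \beta(ds),
$$
where $\beta$ is a finite real measure on $[0,1]$. They form an infinite-dimensional Abelian Lie algebra.
\end{theorem}

\begin{proof}
In the linearizing coordinates the condition reads $X\circ L_t=L_t\circ X$. It holds for each homogeneous term $X_m$ of the Taylor series. The value of the corresponding $m$-linear form on eigenfunctions with roots $\lambda_1,\dots,\lambda_m$ is a function $\psi$ with $L_t\psi=e^{\nu t}\psi$, where $\nu=\sum\lambda_l$. For $m\ne1$ the number $\nu$ is not a root, so $\psi=0$. By~(\ref{zseries}) we get $L_3X_m(\varphi)=X_m(L_3\varphi)=0$. Since $L_3$ is injective, $X_m=0$.

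Thus $X$ is linear. By the Riesz theorem $(X\varphi)(0)=\int\varphi\,d\beta$ for a unique measure $\beta$. For $0\le t\le1$ we obtain
$$
(X\varphi)(t)=(L_tX\varphi)(0)=(XL_t\varphi)(0)=\int z^\varphi(t+s)\,\beta(ds),
$$
that is, $X=X_\beta$. Conversely, the fields $X_\beta$ commute with every $L_t$ and with each other.
\end{proof}

\section{\large\bf General solution of the DODSs}\label{sec6}

We return to the general DODS~(\ref{dods}) under (G), (N1), (N2), with $\Phi$ and $\Psi$ as constructed in Theorem~\ref{main}. For a solution dependent delay it remains to check that the curves~(\ref{conj}) give all small solutions of the usual initial value problem.

\begin{theorem}\label{ivp}
Let $U'$ be a sufficiently small closed ball about $0$ in $\X$. Let $\psi:[-1,1]\to\R^n$ have sufficiently small supremum norm and Lipschitz constant. Then there is exactly one $\varphi\in U'$ for which the curve given by~(\ref{conj}) and $x(t)=t+w(t)-w(1)$ satisfies
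$$
y(t)=\psi(x(t)),\qquad 0\le t\le1 .
$$
As long as $L_t\varphi$ stays in $U'$, this curve is the graph of the solution of~(\ref{dods}) with initial function $\psi$.
\end{theorem}

\begin{proof}
Extend $\psi$ by constants to $\R$, and put $x^\varphi(t)=t+\Psi(\varphi)(t)-\Psi(\varphi)(1)$. We must solve
$$
\varphi=\Phi^{-1}(\psi\circ x^\varphi).
$$
The maps $\Phi^{-1}$ and $\Psi$ are Lipschitz near $0$. So for small $\psi$ the right-hand side is a contraction of $U'$, and it has a unique fixed point.

By the construction in Theorem~\ref{main}, $y'$ and $w'$ are small for $t\ge1$ along the part of the curve considered. In particular $x$ increases there. On $[0,1]$ we have
$$
x(t)=x(t+1)-g\bigl(y(t+1),\psi(x(t))\bigr).
$$
For $0\le t<t'\le1$ the difference $\xi=x(t')-x(t)$ therefore satisfies $\xi\ge(t'-t)/2-|\xi|/2$. Hence $\xi>0$. Thus the curve is a graph, and its initial arc lies over $x\le1$. By~(\ref{par}) it solves~(\ref{dods}) with $x_-=x(t-1)$.

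For two small solutions with small Lipschitz constants, the delay relation bounds the difference of the delayed points by a constant times the supremum of the difference of the solutions up to the current point. Gronwall's lemma then shows that the solution is unique.
\end{proof}

At a stable equilibrium there are no critical indices, and no averaging occurs. The general solution is then, for $t\ge6$, the absolutely convergent series
\begin{equation}\label{dirichlet}
(y,w)(t)=\sum_{m\ge1}\ \sum_{\lambda_1,\dots,\lambda_m\in\Sigma}(\by,\bw)_{0,m}(\lambda_1,\dots,\lambda_m)\,c_{\lambda_1}\cdots c_{\lambda_m}\,e^{(\lambda_1+\dots+\lambda_m)t}.
\end{equation}
The numbers $c_\lambda=c_\lambda(\varphi)$ are the constants of integration. The coefficients are found from~(\ref{symb}) degree by degree, using only rational operations.

For Wright's equation~(\ref{W}) we have $d(\lambda+\lambda')=a(1-e^\lambda-e^{\lambda'})$, and the series begins
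$$
y(x)=\sum_\lambda c_\lambda e^{\lambda x}-\frac12\sum_{\lambda,\lambda'}\frac{c_\lambda c_{\lambda'}\,e^{(\lambda+\lambda')x}}{1-e^\lambda-e^{\lambda'}}+\dots
$$
For the values of $a$ in Corollary~\ref{wright}, every solution is given by this series for large $x$. The constants are $c_\lambda(H\varphi)$, where $\varphi$ is the initial function.

\begin{remark}
For a constant delay, the functionals $e^{-\lambda x}c_\lambda\bigl(\Phi^{-1}(y(x+\cdot))\bigr)$ are first integrals near the equilibrium, and together they determine the solution. The formula $\Phi(\Phi^{-1}\varphi_1+\Phi^{-1}\varphi_2)$ is a nonlinear superposition principle. Both statements also hold at saddles.
\end{remark}

\section{\large\bf Conclusions}\label{sec7}

An analytic autonomous first-order DODS is linearizable on a full neighborhood of an equilibrium for almost every linear part (Theorem~\ref{main} and Proposition~\ref{generic}). Under (G), conditions (N1) and (N2) are necessary and sufficient for this to hold for all analytic nonlinearities and all finite orders of smoothness. Condition (N2) arises from the ends at infinity of the chains of characteristic roots.

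The bound of three symmetries obtained in~\cite{DKMW1} is therefore a feature of point transformations. With nonlocal transformations, a scalar equation with constant delay near a generic stable equilibrium has exactly the autonomous analytic symmetries of its linear part (Theorem~\ref{symmetries}). An equilibrium is the invariant solution for the symmetry $\partial/\partial x$. So one symmetry and one nonresonant invariant solution yield all neighboring solutions (Theorem~\ref{ivp}). Under the assumptions of Theorem~\ref{global} they yield all solutions in the basin of attraction.

At a saddle the transformation and its domain depend on $k$, and we have not proved the existence of a $C^\infty$ linearization. We have also not treated several delays, nonanalytic nonlinearities, or normal forms in the resonant case.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, {\it Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, New York, 1988.

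\bibitem{Sternberg} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, {\it Amer. J. Math.} {\bf 80} (1958) 623--631.

\bibitem{DKMW1} V.~A. Dorodnitsyn, R. Kozlov, S.~V. Meleshko and P. Winternitz, Lie group classification of first-order delay ordinary differential equations, arXiv:1712.02581.

\bibitem{DKMW2} V.~A. Dorodnitsyn, R. Kozlov, S.~V. Meleshko and P. Winternitz, Linear or linearizable first-order delay ordinary differential equations and their Lie point symmetries, arXiv:1712.07837.

\bibitem{DKMW3} V.~A. Dorodnitsyn, R. Kozlov, S.~V. Meleshko and P. Winternitz, Second-order delay ordinary differential equations, their symmetries and application to a traffic problem, arXiv:1901.06251.

\bibitem{DKM} V. Dorodnitsyn, R. Kozlov and S. Meleshko, Symmetry approach to integration of ordinary differential equations with retarded argument, arXiv:2510.25391.

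\bibitem{NSternberg} N. Sternberg, A Hartman--Grobman theorem for a class of retarded functional differential equations, {\it J. Math. Anal. Appl.} {\bf 176} (1993) 156--165.

\bibitem{Farkas} G. Farkas, A Hartman--Grobman result for retarded functional differential equations with an application to the numerics around hyperbolic equilibria, {\it Z. Angew. Math. Phys.} {\bf 52} (2001) 421--432.

\bibitem{BV} L. Barreira and C. Valls, Perturbations of delay equations, {\it J. Differential Equations} {\bf 269} (2020) 7015--7041.

\bibitem{CE} \'A. Casta\~neda and H. Elorreaga, $C^1$ smoothness of the conjugacy in a delayed nonautonomous Hartman--Grobman theorem via $\mu$-dichotomies, arXiv:2508.15696.

\bibitem{GM} C.~M. Groothedde and J.~D. Mireles James, Parameterization method for unstable manifolds of delay differential equations, {\it J. Comput. Dyn.} {\bf 4} (2017) 21--70.

\bibitem{BH} G. Buza and G. Haller, Existence of spectral submanifolds in time delay systems, arXiv:2512.22062.

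\bibitem{Nikolenko} N.~V. Nikolenko, The method of Poincar\'e normal forms in problems of integrability of equations of evolution type, {\it Russian Math. Surveys} {\bf 41}:5 (1986) 63--114.

\bibitem{MS} H.~P. McKean and J. Shatah, The nonlinear Schr\"odinger equation and the nonlinear heat equation: reduction to linear form, {\it Comm. Pure Appl. Math.} {\bf 44} (1991) 1067--1080.

\bibitem{RS} H.~M. Rodrigues and J. Sol\`a-Morales, Invertible contractions and asymptotically stable ODE's that are not $C^1$-linearizable, {\it J. Dynam. Differential Equations} {\bf 18} (2006) 961--974.

\bibitem{KL} F. Kogelbauer and R. de la Llave, Existence and regularity of stable resonant spectral submanifolds and linearization maps, arXiv:2609.18236.

\bibitem{Wright} E.~M. Wright, A non-linear difference-differential equation, {\it J. Reine Angew. Math.} {\bf 194} (1955) 66--87.

\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, The parameterization method for invariant manifolds I, {\it Indiana Univ. Math. J.} {\bf 52} (2003) 283--328.

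\bibitem{BM} H. Brunner and S. Maset, Time transformations for state-dependent delay differential equations, {\it Commun. Pure Appl. Anal.} {\bf 9} (2010) 23--45.

\bibitem{Ecalle} J. \'Ecalle, Compensation of small denominators and ramified linearisation of local objects, {\it Ast\'erisque} {\bf 222} (1994) 135--199.

\bibitem{HVL} J.~K. Hale and S.~M. Verduyn Lunel, {\it Introduction to Functional Differential Equations}, Springer, New York, 1993.

\bibitem{Henry} D. Henry, Small solutions of linear autonomous functional differential equations, {\it J. Differential Equations} {\bf 8} (1970) 494--501.

\bibitem{BJ} J.~B. van den Berg and J. Jaquette, A proof of Wright's conjecture, {\it J. Differential Equations} {\bf 264} (2018) 7412--7462.

\bibitem{Corless} R.~M. Corless, G.~H. Gonnet, D.~E.~G. Hare, D.~J. Jeffrey and D.~E. Knuth, On the Lambert $W$ function, {\it Adv. Comput. Math.} {\bf 5} (1996) 329--359.

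\end{thebibliography}

\end{document}
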